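\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tcolorbox}
\usepackage{algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\minconv}{\textsc{MinConv}}
\newcommand{\subsetsum}{\textsc{Unbounded SubsetSum}}
\newcommand{\frobenius}{\textsc{Frobenius}}
\newcommand{\alltargets}{\textsc{AllTargets}}

\title{A Short Proof that Unbounded SubsetSum and the Frobenius Problem
are Equivalent to $(\min,+)$-Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given positive integers $a_0<\dots<a_n$, one may ask whether a target $t$ is a
sum of them, with repetitions allowed, or ask for the largest integer that is
not. Klein proved that both questions, and the computation of the residue table
that answers them, are subquadratically equivalent to $(\min,+)$-convolution
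when time is measured in $a_0$.

We give a short, self-contained proof by one cycle of deterministic reductions.
Three of its four steps take a few lines each. The fourth runs the naive
convolution algorithm block by block, and uses a subset sum instance with three
kinds of items to decide which blocks to skip. The proof needs no bound on the
support of solutions, no subadditivity problem, no search for witnesses, and
none of the recent subquadratic algorithms.
\end{abstract}

\section{Introduction}

Let $a_0<a_1<\dots<a_n$ be positive integers with greatest common divisor $1$,
called \emph{items}. An integer $t$ is \emph{feasible} if the system
\begin{equation}\label{eq:ip}
  a_0x_0+\dots+a_nx_n=t,\qquad x\in\mathbb{Z}_{\ge0}^{n+1}
\end{equation}
has a solution. This paper concerns three problems about~\eqref{eq:ip}.

\begin{tcolorbox}
\subsetsum

\textbf{Input:} The items and a target $t\ge0$.\\
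\textbf{Objective:} Determine whether $t$ is feasible.
\end{tcolorbox}

\begin{tcolorbox}
\frobenius

\textbf{Input:} The items.\\
\textbf{Objective:} Find the largest infeasible integer $F$.
\end{tcolorbox}

\begin{tcolorbox}
\alltargets

\textbf{Input:} The items.\\
\textbf{Objective:} For $i=0,\dots,a_0-1$, find the least feasible integer
$r[i]$ with $r[i]\equiv i \pmod{a_0}$.
\end{tcolorbox}

The sequence $r$ is the \emph{residue table} of Brauer and Shockley~\cite{BS}.
Adding $a_0$ preserves feasibility, so $t$ is feasible exactly when
$t\ge r[t\bmod a_0]$. Hence
\begin{equation}\label{eq:F}
  F=\max_i r[i]-a_0 .
\end{equation}

\subsection{Related Results}

\subsubsection*{Subset Sum and the Frobenius Problem}

B\"ocker and Lipt\'ak~\cite{BL} compute the residue table in time $O(na_0)$,
which can be quadratic in $a_0$. Klein~\cite{Klein} showed that a polynomial
improvement on $a_0^2$ for any of the three problems is equivalent to a truly
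subquadratic algorithm for $(\min,+)$-convolution (\minconv). His algorithm
rests on a structural lemma about lexicographically extreme solutions
of~\eqref{eq:ip}. Deng, Mao and Zhong~\cite{DMZ} later used that lemma to compute
the table in time near-linear in $a_n$.

For the converse, Klein builds on two reductions of Cygan, Mucha, W\k{e}grzycki
and W{\l}odarczyk~\cite{CMWW}. The first, also given in~\cite{BIS}, leads from
\minconv{} to a decision version. It combines a binary search on the values, a
division into blocks, and a second binary search for a violated index. The
second reduction leads on to subadditivity testing. Klein then passes to modular
subadditivity and encodes it in~\eqref{eq:ip}. Solutions of his instance may use
many items and are handled by induction. A further analysis of the instance
covers \frobenius.

\subsubsection*{Subquadratic Algorithms for $(\min,+)$-Convolution}

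Alman and Vassilevska Williams~\cite{AV} recently presented truly subquadratic
algorithms for 3SUM and \minconv. The four statements of
Theorem~\ref{thm:main} below are therefore now known to be true, which gives a
second proof of their equivalence. The simplest version of this route that we
know starts with the randomized 3SUM algorithm of Chan, Itakura, Ma and
Yu~\cite{CIMY}, about five pages of subset convolution and hashing. It then needs
a reduction from \minconv{} to 3SUM and one from \alltargets{} to \minconv. We use
none of these algorithms. Unlike that route, a proof by reductions also carries
a running time for any one of the four problems over to the other three.

\subsection{Our Results}

We give a new proof of Klein's main theorem.

\begin{theorem}[{\cite[Theorem 1]{Klein}}]\label{thm:main}
If one of the following holds for some $\epsilon>0$, then each of them holds for
some $\epsilon>0$.
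\begin{enumerate}
  \item \minconv{} on sequences of length $N$ has an $O(N^{2-\epsilon})$ time algorithm.
  \item \subsetsum{} has an $O(a_0^{2-\epsilon})$ time algorithm.
  \item \frobenius{} has an $O(a_0^{2-\epsilon})$ time algorithm.
  \item \alltargets{} has an $O(a_0^{2-\epsilon})$ time algorithm.
\end{enumerate}
\end{theorem}

Section~\ref{sec:proof} contains the whole proof and relies on no outside
result. It is shorter than the earlier one for four reasons.
\begin{itemize}
  \item Plain repeated squaring computes the residue table fast enough.
  \item \subsetsum{} reduces to \frobenius{} by adding the items
    $t+1,\dots,t+a_0$, so only one hardness proof is needed.
  \item Every solution of our hard instance uses exactly three items besides
    copies of $a_0$. This removes subadditivity and the induction.
  \item We never ask the oracle where a convolution entry can be improved. If it
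    reports an improvement in a pair of blocks, we evaluate that pair naively.
\end{itemize}
Section~\ref{sec:sharp}, which is not needed for Theorem~\ref{thm:main}, shows
that nothing is lost quantitatively. Two small changes recover Klein's bound of
$\lceil\log\log a_0\rceil$ convolutions for \alltargets{} and the exponent
$2-\epsilon/2$ that follows from~\cite{CMWW,Klein} in the other direction.

Several ideas are borrowed. Repeated squaring is folklore, and its use with
cyclic convolution is in~\cite{Klein}. So are the encoding of an index in the
residue of an item, and the idea of adding items above $t$ to control $F$, which
appears there in the lower bound for the parameter $a_n$. Offsets that force a
solution to use prescribed kinds of items are standard; see~\cite{CMWW,DMZ}.
Splitting into blocks and charging positive tests to output entries is due to
Vassilevska Williams and Williams~\cite{VW}, and was applied to convolution
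in~\cite{BIS,CMWW}. Testing a subproblem before solving it follows
Chan~\cite{Chan}, with scaling in place of his random order.

\subsection{$(\min,+)$-Convolution and Conventions}

\begin{tcolorbox}
\minconv

\textbf{Input:} Integer sequences $f$ and $g$, indexed by $0,\dots,N-1$.\\
\textbf{Objective:} Find $\min_{i+j=k}(f[i]+g[j])$ for $k=0,\dots,N-1$.
\end{tcolorbox}

As in~\cite{CMWW}, on which Klein's theorem depends, the input numbers lie in
$[-W,W]$ and running times may hide factors polylogarithmic in $W$. The proof in
Section~\ref{sec:proof} is also valid if one considers only polynomially bounded
inputs. Our reductions are deterministic. They apply to randomized algorithms as
well, after the usual error reduction by majority vote.

Only the smallest item of each class modulo $a_0$ affects feasibility, so we
always discard the others and have $n<a_0$. We assume $a_0\ge2$ and do not count
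the time to sort the items of a constructed instance, as neither matters for
Theorem~\ref{thm:main}. Logarithms are binary.

\section{Complexity of Parameterization by $a_0$}\label{sec:proof}

We prove the following cycle, in which $A\to B$ means that $A$ reduces to $B$:
\[
  \minconv
  \xrightarrow{\text{Thm.~\ref{thm:hard}}} \textsc{SubsetSum}
  \xrightarrow{\text{Thm.~\ref{thm:frob}}} \frobenius
  \xrightarrow{\eqref{eq:F}} \alltargets
  \xrightarrow{\text{Thm.~\ref{thm:square}}} \minconv .
\]

\subsection{Solving \alltargets{} by \minconv}

\begin{lemma}\label{lem:short}
Every representation of $r[i]$ as a sum of items has fewer than $a_0$ terms.
\end{lemma}

\begin{proof}
Otherwise two of the prefix sums, counting the empty one, are congruent modulo
$a_0$. Deleting the terms between them leaves a smaller feasible number in the
same class.
\end{proof}

\begin{theorem}\label{thm:square}
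If \minconv{} takes time $T(N)$, then \alltargets{} takes time
$\lceil\log a_0\rceil\,\bigl(T(2a_0)+O(a_0)\bigr)$.
\end{theorem}

\begin{proof}
Let $d_\ell[i]$ be the least sum of at most $\ell$ items that is congruent to $i$
modulo $a_0$, or $a_0a_n$ if there is no smaller such sum. The empty sum gives
$d_\ell[0]=0$, and $d_1$ can be read off the input. By Lemma~\ref{lem:short},
$d_\ell=r$ for $\ell\ge a_0$. A sum of at most $2\ell$ items splits into two sums
of at most $\ell$ items, so
\[
  d_{2\ell}[k]=\min_{i+j\equiv k \pmod{a_0}}\bigl(d_\ell[i]+d_\ell[j]\bigr).
\]
The right side is entry $a_0+k$ of the output of \minconv{} when both inputs are
$d_\ell$ written twice in a row. Thus each call doubles $\ell$.
\end{proof}

\subsection{Hardness of \subsetsum{} and \frobenius}

We first show that hardness of \subsetsum{} carries over to \frobenius.

\begin{theorem}\label{thm:frob}
If \frobenius{} takes time $T(a_0)$, then \subsetsum{} takes time
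$T(a_0)+O(a_0)$.
\end{theorem}

\begin{proof}
A target $t<a_0$ is feasible only if $t=0$, so let $t\ge a_0$. Add the items
$t+1,\dots,t+a_0$. The smallest item is still $a_0$, the feasibility of $t$ is
unchanged, and every integer above $t$ is now feasible. So $t$ is infeasible if
and only if the new instance has $F=t$.
\end{proof}

Next, one instance of \subsetsum{} can compare a convolution with a given
sequence.

\begin{lemma}\label{lem:test}
Let $f,g$ be integer sequences indexed by $0,\dots,s-1$, and $h$ one indexed by
$0,\dots,2s-2$. In time $O(s)$ one can build an instance of \subsetsum{} with
$a_0=16s$ whose target is feasible if and only if $f[i]+g[j]\le h[i+j]$ for some
$i,j$.
\end{lemma}

\begin{proof}
Let all entries lie in $[-W,W]$, and put $m=16s$ and $L=4W+5$. The target is
$t=3mL+7$. The items are $m$ and the \emph{large} items
\begin{align*}
  u_i&=m(L+f[i])+8i+1 &&(0\le i<s),\\
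  v_j&=m(L+g[j])+8j+2 &&(0\le j<s),\\
  w_k&=m(L-h[k])-8k+4 &&(0\le k\le 2s-2).
\end{align*}
Each large item exceeds $m(L-W-1)=m(3W+4)$, so $m$ is the smallest item. The
greatest common divisor is $1$ because $u_0\equiv1\pmod m$.

Four large items add up to more than $3mL+m>t$, so a solution uses at most three.
Modulo $8$, the items $m,u_i,v_j,w_k$ are $0,1,2,4$, and the target is $7$. The
only way to obtain $7$ modulo $8$ from at most three terms in $\{1,2,4\}$ is
$1+2+4$. Hence $t$ is feasible if and only if, for some $i,j,k$, the number
\[
  t-u_i-v_j-w_k=m\bigl(h[k]-f[i]-g[j]\bigr)+8(k-i-j)
\]
is a nonnegative multiple of $m$. As $|8(k-i-j)|<m$, this means that $k=i+j$ and
$f[i]+g[j]\le h[k]$.
\end{proof}

We now use this test to skip most of the work of the naive convolution algorithm.

\begin{theorem}\label{thm:hard}
If \subsetsum{} takes time $T(a_0)\ge a_0$, then for every $1\le s\le N$,
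\minconv{} takes time
\[
  O\Bigl(\bigl((N/s)^2\,T(16s)+Ns^2\bigr)\log W\Bigr).
\]
\end{theorem}

\begin{proof}
After adding a constant to all entries, we may assume that they lie in $[0,W]$,
with $W$ a power of two. After appending zeros, which does not affect the
required outputs, we may assume that $s$ divides $N$. Split $\{0,\dots,N-1\}$
into \emph{blocks} of $s$ consecutive indices.

We compute $c^*[k]=\min_{i+j=k}(f[i]+g[j])$ for all $0\le k\le 2N-2$ by lowering
an estimate $c$. In round $\delta$ of Algorithm~\ref{alg:conv}, call $(i,j)$
\emph{improving} if
\[
  f[i]+g[j]\le c[i+j]-\delta .
\]

\begin{algorithm}[ht]
\caption{Solving \minconv{} by \subsetsum}\label{alg:conv}
\begin{algorithmic}
\State $c[k]:=2W$ for all $k$
\For{$\delta=2W,\,W,\,W/2,\,\dots,\,1$}
  \For{each pair of blocks $I,J$}
    \If{$I\times J$ contains an improving pair} \Comment{test}
      \State $c[i+j]:=\min\{c[i+j],\,f[i]+g[j]\}$ for all $(i,j)\in I\times J$
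        \Comment{scan}
    \EndIf
  \EndFor
\EndFor
\State \Return $c$
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Correctness.}
The entries of $c$ never increase, and $c\ge c^*$ throughout. Once $I,J$ have
been treated, $I\times J$ contains no improving pair, whether it was scanned or
not. This stays true for the rest of the round. So round $\delta$ ends with
\begin{equation}\label{eq:inv}
  c^*[k]\le c[k]<c^*[k]+\delta\qquad\text{for all }k,
\end{equation}
and the last round ends with $c=c^*$.

\medskip\noindent\textbf{Running time.}
A round makes $(N/s)^2$ tests. Each costs $O(T(16s))$, by Lemma~\ref{lem:test}
applied to the restrictions of $f$, $g$ and $c-\delta$ to $I$, $J$ and $I+J$.

Round $\delta$ starts with $c[k]<c^*[k]+2\delta$ for all $k$, by the
initialization or by~\eqref{eq:inv} for the previous round. So each entry can
drop by $\delta$ or more at most once in the round. Every scan causes such a
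drop, because it meets an improving pair. Hence a round has fewer than $2N$
scans, each of cost $O(s^2)$. There are $\log W+2$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\epsilon<1$. Theorem~\ref{thm:square} gives $1\Rightarrow4$,
equation~\eqref{eq:F} gives $4\Rightarrow3$, and Theorem~\ref{thm:frob} gives
$3\Rightarrow2$. For $2\Rightarrow1$, take $s=\lceil N^{1/3}\rceil$ in
Theorem~\ref{thm:hard}. The time is
$O((N^{2-\epsilon/3}+N^{5/3})\log W)$. All constructed numbers are polynomial in
$W$ and the size parameter ($a_0$ or $N$), and logarithmic factors in that
parameter are absorbed by decreasing $\epsilon$.
\end{proof}

\section{Sharper Running Times}\label{sec:sharp}

\subsection{Fewer Convolutions}

Following~\cite{Klein}, we start the squaring from the set
$V=\{2^ja_l : 0\le l\le n,\ 1\le 2^j<a_0\}$ instead of the items. The next lemma
replaces Klein's structural lemma and the binary expansion that follows it. Its
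proof is a variant of the exchange argument of Eisenbrand and Shmonin~\cite{ES}.

\begin{lemma}\label{lem:double}
Every $r[i]$ is a sum of at most $\log a_0$ elements of $V$.
\end{lemma}

\begin{proof}
Write $r[i]$ as a sum of terms of the form $2^ja_l$ with $j\ge0$, using as few
terms as possible, say $q$. By Lemma~\ref{lem:short} all terms lie in $V$.

Suppose that $2^q>a_0$. Then two different subsets $P,Q$ of the $q$ positions
have congruent sums modulo $a_0$. We may take them disjoint, with the sum over
$P$ at most the sum over $Q$. In particular $Q\neq\emptyset$. Delete the terms in
$Q$ and double those in $P$. The new sum is feasible, congruent to $r[i]$ and no
larger, so it equals $r[i]$. It has fewer terms, a contradiction.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 2]{Klein}}]\label{thm:loglog}
\alltargets{} can be solved with $\lceil\log\log a_0\rceil$ calls to \minconv{}
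of length $2a_0$ and $O(a_0\log a_0)$ further time.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:square}, define $d_\ell$ by sums of elements of
$V$, all of which are feasible. Building $d_1$ takes time $O(a_0\log a_0)$. By
Lemma~\ref{lem:double}, $d_\ell=r$ as soon as $\ell\ge\log a_0$.
\end{proof}

\subsection{A Better Exponent}

\begin{theorem}\label{thm:half}
If \subsetsum{} takes time $O(a_0^{2-\epsilon})$ with $0<\epsilon<1$, then
\minconv{} takes time $O(N^{2-\epsilon/2}\log W)$.
\end{theorem}

\begin{proof}
Pad $N$ to a power of two and run Algorithm~\ref{alg:conv} with a single block of
length $N$, with one change. After a positive test on blocks of length $s>1$,
treat the four pairs of halves recursively instead of scanning. By induction on
$s$, a treated pair of blocks contains no improving pair. So~\eqref{eq:inv} still
holds, and a round still has fewer than $2N$ scans, now all of length one.

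After a positive test, $c$ must change before the treatment of that pair of
blocks ends, so the treatment includes a scan. Hence a round has fewer than $2N$
positive tests of each length $s$, and at most $\min\{8N,(N/s)^2\}$ tests of that
length altogether. Summing over powers of two, a round costs at most a constant
times
\[
  \sum_{s\le\sqrt N}Ns^{2-\epsilon}+\sum_{s>\sqrt N}N^2s^{-\epsilon}
  =O(N^{2-\epsilon/2}).\qedhere
\]
\end{proof}

\section{Conclusion}

Klein's equivalence follows from repeated squaring, a padding argument, one
instance of~\eqref{eq:ip} with three kinds of items, and a blockwise version of
the naive convolution algorithm. Only the step from \minconv{} to \subsetsum{}
loses a polynomial factor, turning a saving of $\epsilon$ in the exponent into
$\epsilon/2$ at best. Now that \minconv{} has truly subquadratic algorithms, it is
natural to ask whether this loss is real, that is, whether deciding a single
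target is polynomially easier than computing the whole residue table.

\end{document}
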